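\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\D{\mathbb{D}} \def\LL{\mathbb{L}}
\def\Sp{\mathcal{S}} \def\K{\mathcal{K}} \def\Ob{\mathcal{O}} \def\E{\mathcal{E}}
\def\eps{\epsilon} \def\Oi{\Omega^\circ}
\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wind}{wind} \DeclareMathOperator{\osc}{osc}

\title{Conformally equivalent maximal graphs\\ with infinitely many singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Fern\'andez states that the plane with $n+1$ discs removed is the conformal structure of exactly $2^n$ entire maximal graphs in Lorentz--Minkowski space. We remove the hypothesis that $n$ is finite. The conformal structure of any entire maximal graph with $n+1\le\aleph_0$ isolated singularities carries exactly $2^n$ such graphs, and the complement of every locally finite family of disjoint discs in the plane is one of these structures. For finite $n$ the graphs are classified by the directions of their cones. We extend this classification to a class of infinitely connected domains, and show that in general a choice of directions may be realized by no graph, or by a continuum of them.
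\end{abstract}

\section{Introduction}

Let $\LL^3=(\R^3,dx_1^2+dx_2^2-dx_3^2)$ be the Lorentz--Minkowski space. The graph $x_3=u(x_1,x_2)$ is spacelike when $|\nabla u|<1$, and it is called \emph{maximal} when moreover
\begin{equation}\label{eq:max}
\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=0 .
\end{equation}
By Calabi's theorem \cite{Ca}, solutions on the whole plane are affine, so the global theory must admit singularities. In this paper an \emph{entire maximal graph} is the graph of a continuous function $u:\R^2\to\R$ that solves \eqref{eq:max} outside a nonempty closed discrete set of non-removable singular points. At each of these points the graph is asymptotic to half of a light cone \cite{Ko,Ec}. We give the singularity the \emph{sign} $+1$ if $u$ has a local minimum there, and $-1$ if it has a local maximum.

Graphs with finitely many singularities are well understood. Fern\'andez, L\'opez and Souam \cite{FLS} described their moduli space, and Fern\'andez \cite{F} proved that exactly $2^n$ of them share a given conformal structure, where $n+1$ is the number of singularities. For infinitely many singularities there are periodic families \cite{FLS2,ST}, among them the recent examples of Connor and Fujimori \cite{CF}, whose signs can be chosen freely in a period. In higher dimensions, Chen, Wang and Zhou \cite{CWZ} construct graphs with infinitely many cones of one sign and finite total flux. We know of no earlier work that prescribes an arbitrary conformal structure of infinite connectivity.

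A punctured neighbourhood of a singularity is conformally an annulus of finite modulus \cite{FLS}. By the uniformization theorem of He and Schramm \cite{HS}, the regular part of an entire maximal graph is therefore conformally the interior of a \emph{circular domain}
\[
\Omega=U\setminus\bigcup_{j\in J}\operatorname{Int}(D_j),\qquad U=\C\ \text{ or }\ U=\D,\qquad |J|=n+1\le\aleph_0 ,
\]
where the $D_j\subset U$ are disjoint closed round discs forming a locally finite family in $U$. We study the question of \cite{F} for all such domains.

\begin{quote}
\textbf{Problem.} \emph{Find the number $N(\Omega)$ of conformal parametrizations of entire maximal graphs by $\Omega$, up to isometries and homotheties of $\LL^3$.}
\end{quote}

This is the equivalence under which the count of \cite{F} is made. For infinite $n$ it makes no difference whether we count parametrizations or surfaces, because $\Omega$ has at most countably many conformal or anticonformal automorphisms. Our main result is Theorem \ref{th:main}:

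\begin{quote}
\emph{For every circular domain, $N(\Omega)$ is either $0$ or $2^n$. It is $2^n$ whenever the double surface of $\Omega$ is parabolic, and in particular whenever $U=\C$.}
\end{quote}

The proof in \cite{F} uses the compactness of the double surface and a covering of a finite dimensional moduli space, and neither is available here. Nor is it enough to pass to the limit from finitely many discs, since the singular points may then accumulate in $\LL^3$. In Section \ref{sec:first} we show that the sign of any one singularity can be reversed without changing the conformal structure, and we deduce the alternative $0$ or $2^n$. In Section \ref{sec:count} we prove that, when the double is parabolic, a generic choice of signs is realized by an entire graph.

Section \ref{sec:signs} concerns the number $N(\Omega,\eps)$ of graphs with prescribed signs $\eps\in\{\pm1\}^J$. For $U=\C$ and finite $n$ it is always $1$, which explains the value $2^n$. We prove that it is still $1$ when infinitely many annuli of a fixed modulus surround the end. We also show that the values $0$ and $2^{\aleph_0}$ both occur on domains with parabolic double. Two questions remain open. When the double is hyperbolic both alternatives in the main theorem occur (Remark \ref{re:hyp}), and we have no general criterion to decide between them. We also do not know whether $N(\Omega,\eps)$ can take a value other than $0$, $1$ and $2^{\aleph_0}$.

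Let us indicate the origin of our tools. The spinor form of the Weierstrass representation is classical (see \cite{De} for maximal surfaces), and spin structures already underlie \cite{FLS,F}. The boundary condition \eqref{eq:bc} and the use of a primitive of $\psi^2$ are familiar from the Ising model \cite{CI,HP}, where Chelkak \cite{Ch} also builds spacelike surfaces from pairs of discrete spinors. The proof of Proposition \ref{pro:flip} is modelled on the classical construction of parallel slit mappings.

\section{Preliminaries}

\subsection{Maximal graphs}

We write $\Oi$ for the interior of $\Omega$ and fix $z_0\in\Oi$. The circle $\gamma_j=\partial D_j$ has centre $c_j$, radius $r_j$ and unit normal $\nu=(z-c_j)/r_j$. Let $\hat U$ be the topological plane obtained from $U$ by collapsing each $D_j$ to a point. A map on $\Omega$ that is constant on each $\gamma_j$ is also regarded as a map on $U$ and on $\hat U$. For a map $X$ into $\LL^3$ we write $X=(f,x_3)$ with $f=x_1+ix_2$.

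\begin{proposition}[{\cite[Section 2]{FLS}}]\label{pro:FLS}
Let $X:\Omega\to\LL^3$ be continuous, constant on each $\gamma_j$, and a conformal maximal immersion on $\Oi$ with $f$ orientation preserving. Put $g=(x_3)_z/f_z$, a holomorphic function with $|g|<1$ on $\Oi$.
\begin{enumerate}
\item[(i)] $X$ and $g$ extend analytically across $\gamma_j$, and $|g|=1$ on $\gamma_j$. The map $f$ is injective near the point $\gamma_j$ of $\hat U$ if and only if $g$ is injective on $\gamma_j$ and $(x_3)_z$ has no zeros there. In that case the singularity is conelike.
\item[(ii)] If $X$ parametrizes an entire graph and $n$ is finite, then $U=\C$ and $X_z$ is bounded near $\infty$.
\end{enumerate}
\end{proposition}

The injective orientation preserving harmonic maps of $\D$ with $f(0)=0$ and $f_z(0)=1$ form a normal family \cite{CS}. Hence there is an absolute constant $C$ such that every injective orientation preserving harmonic map $f$ on a plane domain $A$ satisfies
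\begin{equation}\label{eq:koebe}
|\nabla\log f_z|\le C/\operatorname{dist}(z,\partial A).
\end{equation}

\subsection{Spinors and representation theorem}

For $\eps\in\{\pm1\}^J$ let $\Sp_\eps$ be the real vector space of continuous functions $\psi$ on $\Omega$, holomorphic in $\Oi$, such that
\begin{equation}\label{eq:bc}
\overline\psi=\eps_j\,\nu\,\psi\quad\text{on }\gamma_j,\qquad j\in J.
\end{equation}
We call them \emph{spinors}. A spinor extends across $\gamma_j$ by $\psi(z)=\eps_jr_j\overline{\psi(z^*)}/(z-c_j)$, where $z^*$ is the reflection of $z$ in $\gamma_j$. By the maximum principle, spinors that converge locally uniformly in $\Oi$ therefore also converge across the circles.

If $\psi\not\equiv0$ has $m_j$ zeros on $\gamma_j$, the same formula and the argument principle show that its winding number along a slightly larger circle is $(m_j-1)/2$. So $m_j$ is odd. For a Jordan curve $\Gamma\subset\Oi$ that avoids the zeros and encloses $m$ zeros lying in $\Oi$, we get
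\begin{equation}\label{eq:wind}
\wind(\psi,\Gamma)=m+\sum_{D_j\text{ inside }\Gamma}\frac{m_j-1}{2},
\end{equation}
and all the terms on the right are nonnegative. The analogous formula holds between two nested curves, and it needs \eqref{eq:bc} only on the circles between them.

We call $\psi$ \emph{simple} if it has a holomorphic logarithm on $\Oi$, that is, if it has no zeros in $\Oi$ and all $m_j=1$. By Hurwitz's theorem, a nonzero limit of simple spinors is simple. A two dimensional subspace $V\subset\Sp_\eps$ is an \emph{admissible plane} if all its nonzero elements are simple. Evaluation at any point of $\Oi$ is then an isomorphism $V\to\C$, so $V$ has a basis with
\[
\lambda:=\im(\psi_1\overline{\psi_2})>0\quad\text{on }\Oi .
\]
Conversely, two spinors with $\lambda>0$ and $\psi_2$ simple span an admissible plane.

For $\psi,\chi\in\Sp_\eps$ the function $\psi\chi\nu$ is real on each circle. Thus
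\[
H[\psi,\chi]=\re\int_{z_0}^z\psi\chi\,dz
\]
is single valued, harmonic, and constant on each circle. We put $H[\psi]=H[\psi,\psi]$, so that $\partial_\nu H[\psi]=\eps_j|\psi|^2$ on $\gamma_j$. A basis of an admissible plane defines $X:\hat U\to\LL^3$ by
\begin{equation}\label{eq:X}
x_3+x_1=H[\psi_1],\qquad x_2=H[\psi_1,\psi_2],\qquad x_3-x_1=H[\psi_2].
\end{equation}
With $p=(\psi_1+i\psi_2)/2$ and $q=(\psi_1-i\psi_2)/2$ we have
\begin{equation}\label{eq:pq}
df=p^2dz+\overline{q}^{\,2}d\bar z,\qquad dx_3=2\re(pq\,dz),\qquad \lambda=|p|^2-|q|^2,\qquad g=q/p .
\end{equation}
The induced metric is $\lambda^2|dz|^2$. We call $V$ \emph{entire} if $X$ parametrizes an entire graph, and we let $N(\Omega,\eps)$ be the number of entire planes in $\Sp_\eps$.

\begin{theorem}[Representation]\label{th:rep}
Let $V\subset\Sp_\eps$ be an admissible plane.
\begin{enumerate}
\item[(i)] $X$ is a conformal maximal immersion on $\Oi$ with a conelike singularity of sign $\eps_j$ at $\gamma_j$, and $f:\hat U\to\C$ is a local homeomorphism.
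\item[(ii)] $V$ is entire if and only if the $X$-image of every divergent path in $\hat U$ has infinite Euclidean length. If $V$ is not entire, $f$ maps some divergent path injectively into a bounded segment.
\end{enumerate}
Up to isometries and homotheties, every conformal parametrization of an entire maximal graph by $\Omega$ comes from an entire plane, which is unique up to $V\mapsto iV\subset\Sp_{-\eps}$. Hence $2N(\Omega)=\sum_\eps N(\Omega,\eps)$.
\end{theorem}

\begin{proof}
(i) The spinors $\psi_1,\psi_2$ have no common zero on $\gamma_j$. Indeed, their quotient is real there, so a common zero would be a double zero of a real combination of them. Since $\overline p=\eps_j\nu q$, we get $\partial_\nu x_3=2\eps_j|p|^2\ne0$. The elements of $V$ are the functions $\alpha p+\overline\alpha q$ with $\alpha\in\C$. Each nonzero one vanishes exactly once on $\gamma_j$, so $g$ is injective on $\gamma_j$. Now apply Proposition \ref{pro:FLS}(i).

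(ii) If all the segments issuing from $f(z_0)$ lift under $f$, then $f$ is a homeomorphism onto $\C$. Otherwise the maximal lift of one of them is divergent, and its $X$-image has finite length because $|dx_3|\le|df|$. The remaining implication is clear.

Now let $X$ parametrize an entire graph with signs $\eps$. After a reflection, $f$ preserves orientation. On $\gamma_j$ we have $\eps_j\nu(x_3)_z>0$, and $g$ has winding number $-1$. So $f_z=(x_3)_z/g$ has winding number zero around every circle, and $f_z=p^2$ for a function $p$ with a holomorphic logarithm. Put $q=gp$. Then $\overline p=\eps_j\nu q$ on $\gamma_j$, so $\psi_1=p+q$ and $\psi_2=-i(p-q)$ span an admissible plane in $\Sp_\eps$. This plane recovers $X$ up to translation.

Finally, $X$ determines $(\psi_1,\psi_2)$ up to a common sign. Changes of basis act on the symmetric matrix $Z=(H[\psi_k,\psi_l])$ by $Z\mapsto AZA^T$. These are exactly the linear similarities of $\LL^3$ that preserve the time orientation, and $V\mapsto iV$ gives $X\mapsto-X$.
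\end{proof}

\subsection{Riemann--Hilbert problems}

Let $\Sigma\subset\overline\C$ be a compact domain bounded by $k$ disjoint analytic Jordan curves, and let $\sigma:\partial\Sigma\to\mathbb S^1$ be analytic. Consider the operator $\chi\mapsto(\overline\chi-\sigma\chi)|_{\partial\Sigma}$. It maps the holomorphic functions on $\Sigma$ that are H\"older up to the boundary to the H\"older functions $h$ on $\partial\Sigma$ with $\overline h=-\overline\sigma h$. It is Fredholm, with real index
\begin{equation}\label{eq:index}
2-k-\deg\sigma ,
\end{equation}
where $\partial\Sigma$ has the boundary orientation (see \cite[Theorem C.1.10]{MS}). This gives a short proof of the theorem of \cite{F}, in the form that we need.

\begin{proposition}\label{pro:finite}
If $U=\C$ and $n$ is finite, then $N(\Omega,\eps)=1$ for every $\eps$. Hence $N(\Omega)=2^n$.
\end{proposition}

\begin{proof}
By \eqref{eq:index} on $\Sigma=\Omega\cup\{\infty\}$, the space $V$ of bounded spinors has dimension at least $2$. A nonzero $\psi\in V$ has winding number $\le0$ along large circles. By \eqref{eq:wind} it is simple and $\psi(\infty)\neq0$. So $V$ is an admissible plane with $\lambda(\infty)>0$, and it is entire. By Proposition \ref{pro:FLS}(ii) there is no other entire plane.
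\end{proof}

\section{Changing the signs of the singularities}\label{sec:first}

Every admissible plane has a unique \emph{normalized} basis, for which $\psi_1(z_0)=1$ and $\psi_2(z_0)=-i$. We say that $\psi$ is a \emph{unit} spinor if $|\psi(z_0)|=1$. For a normalized basis, the functions $H[\psi]$ with $\psi\in V$ unit are exactly the functions $x_3-\re(\overline ef)$ with $|e|=1$.

Let $\K$ be the set of triples $(\eps,\psi_1,\psi_2)$ such that $(\psi_1,\psi_2)$ is the normalized basis of an admissible plane in $\Sp_\eps$, the map $f$ is injective on $\hat U$, and
\begin{equation}\label{eq:achronal}
|x_3(z)-x_3(z')|\le|f(z)-f(z')|\qquad\text{for all }z,z'\in U.
\end{equation}
We use the product topology for the signs and locally uniform convergence for the spinors. Let $\Ob_M\subset\K$ be the subset on which $f(U)$ contains the disc $\{|\zeta|\le M\}$. Then $\E=\bigcap_{M\in\mathbb N}\Ob_M$ corresponds bijectively to the set of all entire planes.

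\begin{lemma}\label{le:compact}
$\K$ is compact and metrizable, every $\eps$ occurs in $\K$, and each $\Ob_M$ is open.
\end{lemma}

\begin{proof}
We have $p(z_0)=1$ and $|q|<|p|$, so by \eqref{eq:koebe} the spinors are locally uniformly bounded in $\Oi$. Limits are normalized bases of admissible planes, and they satisfy \eqref{eq:achronal}. Suppose that a limit $f$, which is a local homeomorphism, took the same value at two points of $\hat U$. By the stability of winding numbers, the approximating maps would take that value near both points, which is impossible. The same stability shows that $\Ob_M$ is open.

Given $\eps$, apply Proposition \ref{pro:finite} to the complement in $\C$ of the first $k$ discs, and let $k\to\infty$. The same argument yields an element of $\K$ with signs $\eps$.
\end{proof}

We will use the following consequence of Montel's theorem. Let $V$ be an admissible plane, and let $\chi_k$ be holomorphic on domains exhausting $\Oi$. Assume that $\chi_k(z_0)$ is bounded and that $\im(\chi_k/\phi_k)\ge0$ for some unit $\phi_k\in V$. Then a subsequence of $\chi_k$ converges locally uniformly, and its limit $\chi$ satisfies
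\begin{equation}\label{eq:half}
\im(\chi/\phi)\ge0\ \text{ on }\Oi\quad\text{for some unit }\phi\in V.
\end{equation}

\begin{proposition}\label{pro:flip}
Let $V\subset\Sp_\eps$ be entire, and let $\eps'$ differ from $\eps$ at exactly one index $j$. Then there is an entire plane $V'\subset\Sp_{\eps'}$ all of whose elements satisfy \eqref{eq:half}.
\end{proposition}

\begin{proof}
Let $(\psi_1,\psi_2)$ be the normalized basis of $V$. Any function on $\Oi$ can be written as $\chi=a_\chi\psi_1+b_\chi\psi_2$ with real functions $a_\chi$ and $b_\chi$, where $a_\chi=\im(\chi\overline{\psi_2})/\lambda$. Let $B\Subset U$ be a Jordan domain containing $z_0$ and $D_j$, with analytic boundary in $\Oi$. Let $V_B$ be the space of holomorphic functions $\chi$ on $\Omega\cap\overline B$ that satisfy \eqref{eq:bc} with the signs $\eps'$ and for which $a_\chi$ is constant on $\partial B$.

\emph{Step 1: $V_B$ is a plane.} If $\chi\not\equiv0$ and $a_\chi$ is constant on $\partial B$, then the winding number of $\chi$ just inside $\partial B$ is $\le0$. Indeed, if the constant is not zero, then $\chi/\psi_2$ takes no real value on $\partial B$, and the winding number is $0$. If the constant is zero, then $\chi/\psi_2$ is real on $\partial B$. By reflection, the winding number is then minus half the number of zeros on $\partial B$.

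By \eqref{eq:wind}, every nonzero $\chi\in V_B$ is therefore simple in $B$ and has no zeros on $\partial B$. Consider the Riemann--Hilbert problem with $\sigma=\eps'_l\nu$ on each $\gamma_l\subset B$ and $\sigma=\overline{\psi_2}/\psi_2$ on $\partial B$. By \eqref{eq:index} it has index $1$. Its kernel consists of the $\chi\in V_B$ with $a_\chi=0$ on $\partial B$. Evaluation at a point of $\partial B$ embeds this kernel in a real line. So the operator is onto, the value $a_\chi=1$ can be attained, and $\dim V_B=2$. Evaluation at $z_0$ is an isomorphism $V_B\to\C$.

Let $\Gamma\subset\Oi\cap B$ be a circle around $D_j$ that encloses no other disc. For $\chi\in V_B$ and $\psi\in V$, the difference $\chi-\psi$ satisfies \eqref{eq:bc} on the circles outside $\Gamma$, and $a_{\chi-\psi}$ is constant on $\partial B$. So \eqref{eq:wind}, applied between $\Gamma$ and $\partial B$, gives:
\begin{equation}\label{eq:P}
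\text{if }\wind(\chi-\psi,\Gamma)=0,\text{ then }\chi-\psi\text{ has no zeros in }\Oi\cap B\text{ outside }\Gamma .
\end{equation}

\emph{Step 2: passing to the limit.} Let $0\ne\chi\in V_B$, and let $\phi\in V$ be a unit spinor with the same zero as $\chi$ on $\gamma_j$. The quotient $h=\chi/\phi$ is holomorphic and nonzero near $\gamma_j$. It is purely imaginary on $\gamma_j$, because $\eps_j'=-\eps_j$. So $h$ takes no real value on a collar of $\gamma_j$. Apply \eqref{eq:P} to $\chi-t\phi$ for all $t\in\R$, with $\Gamma$ in this collar. It shows that $h$ takes no real value in $\Oi\cap B$. Replacing $\phi$ by $-\phi$ if necessary, we have $\im(\chi/\phi)>0$.

Now let $B$ run through an exhaustion of $U$. Along a subsequence the normalized bases of $V_B$ converge. The limit is the normalized basis $(\psi_1',\psi_2')$ of an admissible plane $V'\subset\Sp_{\eps'}$, and all the elements of $V'$ satisfy \eqref{eq:half}.

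\emph{Step 3: $V'$ is entire.} Fix $\Gamma$. There is $c>0$ such that $|\psi|<|\chi|$ on $\Gamma$ whenever $\chi\in V'$ is unit, $\psi\in V$ and $|\psi(z_0)|\le c$. By Rouch\'e's theorem, \eqref{eq:P} and Hurwitz's theorem, such a difference $\chi-\psi$ has no zeros in $\Oi$ outside $\Gamma$.

Write $\psi_k'=\sum_lW_{kl}\psi_l$ with a real matrix function $W$. We have just shown that $|\xi W|>c$ outside $\Gamma$ for every unit row vector $\xi$. So $W^{-1}$ is bounded there. Since $dZ'=W\,dZ\,W^T$, we get $|dX|\le C|dX'|$ outside $\Gamma$ in the Euclidean norm. By Theorem \ref{th:rep}(ii), $V'$ is entire.
\end{proof}

We would like a change of sign at a distant circle to be a small perturbation. The next result deals with the case in which this may fail.

\begin{proposition}\label{pro:half}
Let $V\subset\Sp_\eps$ be entire. If some $\chi\in\Sp_\eps\setminus V$ satisfies \eqref{eq:half}, then $N(\Omega,\eps)=2^{\aleph_0}$.
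\end{proposition}

\begin{proof}
Choose a basis of $V$ with $\lambda>0$ and $\psi_2=\phi$. For $t>0$ put $\psi_1'=\psi_1+t\chi$. Then $\psi_1'=a\psi_1+b\psi_2$ with real functions $a\ge1$ and $b$. So $\psi_1'$ and $\psi_2$ span an admissible plane, and different values of $t$ give different planes. As $|\K|\le2^{\aleph_0}$, it suffices to show that these planes are entire.

Put $T=H[\psi_1]$, $y=H[\psi_1,\psi_2]$ and $s=H[\psi_2]$, and define $T'$ and $y'$ in the same way from $\psi'_1$. The Lorentzian metric is $dy^2-ds\,dT$, and on $\Oi$
\begin{equation}\label{eq:forms}
dy'=a\,dy+b\,ds,\qquad dT'=a^2dT+2ab\,dy+b^2ds .
\end{equation}

Let $u$ be the function whose graph is $X(\hat U)$. For fixed $y$, the function $s=u(x_1,y)-x_1$ is strictly decreasing in $x_1$. Its range is an open interval $I$. This interval does not depend on $y$, because $u$ is $1$-Lipschitz and $\sqrt{L^2+d^2}-L\to0$ as $L\to\infty$ for each $d$. So $(s,y)$ is a homeomorphism of $\hat U$ onto $I\times\R$. On the level curves of $s$ we have $dy'=a\,dy$ with $a\ge1$. Hence $(s,y')$ is also a homeomorphism onto $I\times\R$.

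Both surfaces are spacelike off a discrete set. Integrating along straight segments in these two strips, we find that the increments between any two points satisfy
\begin{equation}\label{eq:incr}
\Delta s\,\Delta T\le(\Delta y)^2,\qquad \Delta s\,\Delta T'\le(\Delta y')^2 .
\end{equation}

Suppose that the new plane is not entire. Then $(s,y',T')$ has a finite limit $(s_*,y_*,T_*)$ along some divergent path, and $s_*$ must be an endpoint of $I$. Changing the sign of both immersions if necessary, we may assume that $s_*=\inf I$. Consider the curve $y'=y_*$, parametrized by $s$. By \eqref{eq:incr}, $T'\le T_*$ on this curve. By \eqref{eq:forms}, $a\dot y+b=0$ and $\dot T'=a^2(\dot T-\dot y^2)$ at its regular points. Therefore
\[
0\le\dot y^2-\dot T\le-\dot T' .
\]
Fix $s_1<s_2$ in $I$. For $s_*<s<s_1$, the Cauchy--Schwarz inequality, the last display and \eqref{eq:incr} give
\[
\frac{(y(s_1)-y(s))^2}{s_1-s}\le\int_s^{s_1}\dot y^2\le C-T(s)\le C-T(s_2)+\frac{(y(s_2)-y(s))^2}{s_2-s},
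\]
where $C$ does not depend on $s$. Since $1/(s_1-s_*)>1/(s_2-s_*)$, the function $y(s)$ stays bounded as $s\downarrow s_*$. The same chain of inequalities then bounds $T(s)$. So $X$ is bounded on a divergent path, although $V$ is entire. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:alt}
If $n$ is infinite and $N(\Omega)\ne0$, then $N(\Omega)=2^{\aleph_0}$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:half} we may assume that, for every entire plane $V\subset\Sp_\eps$, all the spinors of $\Sp_\eps$ that satisfy \eqref{eq:half} belong to $V$. Fix such a plane. Let $V^j$ be the entire plane that Proposition \ref{pro:flip} provides when the sign at $j$ is reversed.

As $j$ runs through a sequence of distinct indices, the normalized bases of $V^j$ subconverge to spinors in $\Sp_\eps$ that satisfy \eqref{eq:half}. These spinors lie in $V$, so they form its normalized basis. Thus $\E$ has no isolated points. By Lemma \ref{le:compact}, $\E$ is a nonempty $G_\delta$ subset of a compact metric space. It therefore has cardinality $2^{\aleph_0}$.
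\end{proof}

\section{Existence of maximal graphs on a given circular domain}\label{sec:count}

The double surface of $\Omega$ is obtained by gluing $\Omega$ to its mirror image along the circles $\gamma_j$. By symmetry, the usual capacity criterion says that it is \emph{parabolic} exactly when the following holds.
\begin{quote}
(P) For every compact $K\subset\Omega$ and every $\delta>0$ there is a smooth compactly supported $\eta:\Omega\to[0,1]$ with $\eta=1$ on $K$ and $\int_\Omega|\nabla\eta|^2<\delta$.
\end{quote}
Logarithmic cutoff functions show that (P) holds when $U=\C$. In the next two lemmas we assume (P) and that $n$ is infinite.

Let $v$ be smooth on $\Omega$, with $v^+=\max(v,0)$ bounded. Integration by parts against $\eta^2v^+$ gives
\begin{equation}\label{eq:cacc}
\frac12\int_\Omega\eta^2|\nabla v^+|^2\le2\|v^+\|_\infty^2\int_\Omega|\nabla\eta|^2-\int_\Omega\eta^2v^+\Delta v-\sum_j\int_{\gamma_j}\eta^2v^+\partial_\nu v .
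\end{equation}

\begin{lemma}\label{le:plus}
If $\eps_j=+1$ for all but finitely many $j$ and $0\ne\psi\in\Sp_\eps$, then $H[\psi]$ is not bounded above.
\end{lemma}

\begin{proof}
The function $H=H[\psi]$ has no maximum in $\Oi$. It has none on a circle $\gamma_j$ either. Otherwise Hopf's lemma would give $\partial_\nu H<0$ on the whole of $\gamma_j$, whereas $\psi$ has a zero there. So we can choose $c<\sup H$ that exceeds the values of $H$ at $z_0$ and on the circles with $\eps_j=-1$. If $H$ were bounded above, then \eqref{eq:cacc} for $v=H-c$ and (P) would show that $v^+$ is constant. But $v^+$ vanishes at $z_0$ and is positive somewhere.
\end{proof}

\begin{lemma}\label{le:minus}
Let $(\eps,\psi_1,\psi_2)\in\K\setminus\Ob_M$, with $\eps_j=-1$ for all but finitely many $j$. Then $H[\psi]\le2M+3$ on $U$ for some unit $\psi$ in the span of $\psi_1$ and $\psi_2$.
\end{lemma}

\begin{proof}
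Put $t=2M+2$ and $A=\{z\in U: x_3+|f|<t+1\}$. Suppose first that $f$ is unbounded on $A$. Take $z_k\in A$ with $f(z_k)=-\rho_ke_k$, where $\rho_k\to\infty$, $|e_k|=1$ and $e_k\to e$. By \eqref{eq:achronal},
\[
x_3(z)\le t+1-\rho_k+|f(z)+\rho_ke_k|\longrightarrow t+1+\re(\overline ef(z)),
\]
which is the assertion. It remains to rule out that $|f|\le L$ on $A$ for some $L$.

Assume this bound. For $\omega\in\{0,1,i\}$ put
\[
v_\omega=(t-x_3)^2-|f-\omega|^2 .
\]
We have $|x_3|\le|f|$ by \eqref{eq:achronal}. So wherever $v_\omega>0$ we have $t-x_3>|f-\omega|$, and the point lies in $A$. In particular $v_\omega^+$ is bounded. Since $X$ is conformal and harmonic, $\Delta v_\omega=-4\lambda^2$. The map $f$ is injective, with Jacobian $|p|^4-|q|^4\ge\lambda^2$, so $\int_{A\cap\Omega}\lambda^2\le\pi L^2$.

On a circle with $\eps_j=-1$ we have $\partial_\nu x_3=-|\partial_\nu f|$. If $v_\omega>0$ on this circle, then
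\[
\partial_\nu v_\omega\ge2\big(t-x_3-|f-\omega|\big)|\partial_\nu f|\ge0 .
\]
The finitely many other circles make a bounded contribution to \eqref{eq:cacc}. So \eqref{eq:cacc} and (P) show that $G=\sum_\omega|\nabla v_\omega^+|$ belongs to $L^2(\Omega)$.

Some point of modulus at most $M$ is omitted by $f$. Lift the segment from $0$ towards this point as far as possible. We obtain a connected set $Y\subset U$ that contains $z_0$, is not relatively compact, and satisfies $|f|\le M$. On $Y$ we have $v_\omega\ge(M+2)^2-(M+1)^2>1$.

Let $K\subset\Oi$ be a closed disc centred at $z_0$. Take $\eta$ as in (P), and extend it smoothly to $U$ with compact support. By the coarea formula,
\[
\int_0^1\Big(\int_{\{\eta=\tau\}\cap\Omega}G\,|dz|\Big)d\tau=\int_\Omega G|\nabla\eta|\le\|G\|_2\sqrt\delta .
\]
So the inner integral is at most $\|G\|_2\sqrt\delta$ for some regular value $\tau\in(0,1)$. One component of this level set is a Jordan curve $\Gamma$ surrounding $K$. The functions $v_\omega^+$ are constant on the discs, so their oscillation on $\Gamma$ is at most $\|G\|_2\sqrt\delta$.

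The curve $\Gamma$ meets $Y$. Hence all three $v_\omega$ are positive on $\Gamma$ when $\delta$ is small. Now $v_1-v_0=2x_1-1$ and $v_i-v_0=2x_2-1$, so the diameter of $f(\Gamma)$ tends to $0$ with $\delta$. But $f$ is an open map on $\hat U$, so this diameter is at least that of $f(K)$. This is a contradiction.
\end{proof}

The two lemmas pull in opposite directions, and Baire's theorem turns this into an existence result.

\begin{theorem}\label{th:generic}
If $n$ is infinite and the double of $\Omega$ is parabolic, then $N(\Omega,\eps)\ge1$ for all $\eps$ in a dense $G_\delta$ subset of $\{\pm1\}^J$.
\end{theorem}

\begin{proof}
Identify $J$ with $\mathbb N$. Let $\Sigma_M$ be the set of sign vectors that occur in $\K\setminus\Ob_M$. It is compact by Lemma \ref{le:compact}, and we claim that it has empty interior.

Otherwise $\Sigma_M$ contains all the $\eps$ with certain prescribed values for $j\le j_0$. For $k>j_0$, let $\eps^k$ have these values for $j\le j_0$, the value $+1$ for $j_0<j\le k$, and the value $-1$ for $j>k$. Lemma \ref{le:minus} gives an element of $\K$ with signs $\eps^k$, and a unit spinor $\psi^k$ in its plane with $H[\psi^k]\le2M+3$. By compactness a subsequence of $\psi^k$ converges to a unit spinor $\psi$. Its signs are $+1$ for all $j>j_0$, and $H[\psi]\le2M+3$. This contradicts Lemma \ref{le:plus}.

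So the complement of $\bigcup_M\Sigma_M$ is a dense $G_\delta$ set. Each $\eps$ in this set occurs in $\K$ by Lemma \ref{le:compact}, and every element of $\K$ with these signs lies in $\E$.
\end{proof}

Propositions \ref{pro:FLS}(ii) and \ref{pro:finite} cover finite $n$, where the double is parabolic exactly when $U=\C$. Together with Theorems \ref{th:alt} and \ref{th:generic}, they prove our main result.

\begin{theorem}\label{th:main}
Let $\Omega$ be a circular domain with $n+1\le\aleph_0$ boundary circles.
\begin{enumerate}
\item[(i)] If $\Omega$ is the conformal structure of an entire maximal graph, then $N(\Omega)=2^n$.
\item[(ii)] This is the case whenever the double of $\Omega$ is parabolic. In particular, it holds for the complement of every nonempty locally finite family of disjoint discs in $\C$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:hyp}
For infinite $n$ and hyperbolic double, both $N(\Omega)=0$ and $N(\Omega)=2^{\aleph_0}$ occur. Suppose that $U=\D$ and that the discs avoid a neighbourhood of some point of $\partial\D$. Then $N(\Omega)=0$, because an injective harmonic map of a disc has finite radial limits almost everywhere \cite{AL}, so $f$ cannot be proper near that point.

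For the other case, let $\Lambda$ be a torsion-free cocompact Fuchsian group acting on the hyperboloid $\mathbb H^2\subset\LL^3$, and fix $\xi\in\mathbb H^2$. Consider the weakly spacelike entire graphs $\{e^{\varphi(x)}x:x\in\mathbb H^2\}$, where $\varphi$ is $\Lambda$-invariant and $1$-Lipschitz with $\varphi(\xi)=0$. By compactness and upper semicontinuity, one of them maximizes the area of its quotient by $\Lambda$. By \cite{BS}, outside $\Lambda\xi$ it is smooth and maximal except on lightlike segments, and these extend until they meet $\Lambda\xi$. There are no such segments. Indeed, the points of $\Lambda\xi$ are spacelike separated, and the boundedness of $\varphi$ excludes lightlike rays. By Calabi's theorem the points of $\Lambda\xi$ are singular. The double surface of this graph is a regular covering of a compact surface with non-amenable group $\Lambda$, so it is hyperbolic \cite{LS}.
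\end{remark}

\section{Maximal graphs with prescribed signs}\label{sec:signs}

By Proposition \ref{pro:flip}, whether $N(\Omega,\eps)$ vanishes does not depend on any finite set of signs. We first give a condition under which the signs classify the graphs, as they do for finite $n$. We will use that $\psi\sqrt{dz}$ is conformally invariant.

\begin{theorem}\label{th:unique}
Suppose that $\Oi$ contains pairwise disjoint annuli $A_1,A_2,\dots$ of equal modulus whose core curves bound Jordan domains $B_1\Subset B_2\Subset\cdots$ exhausting $U$. Then $N(\Omega,\eps)=1$ for every $\eps$.
\end{theorem}

\begin{proof}
We may assume that $z_0\in B_1$. Identify each $A_k$ conformally with a fixed annulus, and measure spinors in this coordinate. Choose $z_k\in\partial B_k$. The constants below do not depend on $k$.

Let $V$ be the plane of an element of $\K$ with signs $\eps$. By \eqref{eq:achronal}, $f$ remains injective after any change of basis. Make a change of determinant one so that $g(z_k)=0$. By \eqref{eq:koebe} and the Schwarz--Pick lemma, $|p|\asymp|p(z_k)|$ and $1-|g|\asymp1$ on the middle third $A'_k$ of $A_k$. Hence
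\begin{equation}\label{eq:harn}
\lambda\asymp\lambda(z_k)\quad\text{and}\quad|\psi|\asymp|\psi(z_k)|\quad\text{on }A_k',\qquad\text{for all }\psi\in V.
\end{equation}
In this basis $f(\partial B_k)$ has length $O(\lambda(z_k))$, so $X(B_k)$ has area $O(\lambda(z_k)^2)$. This area increases with $k$, so $\lambda(z_k)$ is bounded below. Each crossing of an annulus $A_k'$ thus has a definite length, and $V$ is entire.

Suppose that $V'\subset\Sp_\eps$ is another entire plane, and take $\chi\in V'\setminus V$. For $z\in\Oi$ let $w(z)$ be the element of $V$ that agrees with $\chi$ at $z$. Given a linear form $\ell\ne0$ on $V$, choose a basis with $\lambda>0$, $\ell(\psi_1)=1$ and $\ell(\psi_2)=0$. Then
\[
a:=\ell\circ w=\frac{\im(\chi/\psi_2)}{\im(\psi_1/\psi_2)} .
\]
Suppose that $a$ omits a value $t$ on $\partial B_k$. Then $\wind(\chi-\psi,\partial B_k)=0$ for all $\psi\in V$ with $\ell(\psi)=t$, so by \eqref{eq:wind} $a$ omits $t$ on $B_k\cap\Oi$. Thus $a$ obeys the maximum principle.

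The functions $a-\inf_{B_{k+1}}a$ and $\sup_{B_{k+1}}a-a$ are quotients of nonnegative harmonic functions on $A_k$ with positive denominator. Harnack's inequality on $\partial B_k$ therefore gives $\osc_{B_k}a\le\theta\osc_{B_{k+1}}a$ for a fixed $\theta<1$. As $\chi\notin V$, the map $\ell\mapsto\osc_{B_1}(\ell\circ w)$ is a norm. So, for a fixed norm $|\ell|$,
\begin{equation}\label{eq:grow}
\osc_{B_k}(\ell\circ w)\ge c\,\theta^{-k}|\ell|\qquad\text{for all }\ell .
\end{equation}

Now put $\|\psi\|_k=|\psi(z_k)|$ and $\rho_k=|\chi(z_k)|$. By \eqref{eq:harn} for $V$ and $V'$, we have $\|w\|_k\le C\rho_k$ on $\partial B_k$. If $\psi\in V$ and $\|\psi\|_k<c\rho_k$, then $|\psi|<|\chi|$ on $\partial B_k$. By Rouch\'e's theorem and \eqref{eq:wind}, $\chi-\psi$ then does not vanish at $z_0$. Hence $\|w(z_0)\|_k\ge c\rho_k$. Choose $\ell$ with $|\ell(\cdot)|\le\|\cdot\|_k$ and $\ell(w(z_0))=\|w(z_0)\|_k$. Then
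\[
\osc_{B_k}(\ell\circ w)\le2C\rho_k\le C'\ell(w(z_0))\le C''|\ell| .
\]
For large $k$ this contradicts \eqref{eq:grow}.
\end{proof}

Without such a hypothesis both existence and uniqueness can fail. Our examples are infinite versions of the hyperelliptic data of \cite{F,CF}. Let $E\subset\R\setminus\{0\}$ be a locally finite union of disjoint compact intervals of positive length. By \cite{HS}, $\C\setminus E$ is conformally the interior of a circular domain $\Omega$. Logarithmic cutoff functions show that $\Omega$ satisfies (P).

In the coordinate $z=x+iy$ of $\C\setminus E$, a spinor is a holomorphic function that is $O(|z-\xi|^{-1/4})$ at each endpoint $\xi$ and satisfies \eqref{eq:bc} with $\nu=i$ on the upper banks and $\nu=-i$ on the lower banks. Regard $\eps$ as a function on $E$, and put
\[
\kappa(z)=\exp\Big(\frac14\int_E\eps(t)\Big(\frac1{z-t}+\frac1t\Big)dt\Big).
\]
Then $|\arg\kappa|<\pi/4$, and $\kappa>0$ on $\R\setminus E$. On the upper and lower banks, $\arg\kappa$ equals $-\eps\pi/4$ and $\eps\pi/4$ respectively. So $\psi_1=\kappa$ and $\psi_2=-i/\kappa$ span an admissible plane $V_0\subset\Sp_\eps$.

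\begin{example}[A continuum of graphs with the same signs]
Let
\[
E=\R\setminus\bigcup_{k\in\mathbb Z}\big(k^3-\tfrac13,\,k^3+\tfrac13\big),\qquad\eps(t)=\operatorname{sgn}t .
\]
Since $\sum_{k\ge1}k^{-3}<\infty$, for large $|y|$ we have
\[
4\log\kappa(iy)=\int_E\frac{y^2\,dt}{|t|(t^2+y^2)}=2\log|y|+O(1).
\]
The Herglotz representation in each half-plane gives $\re\kappa^2\ge c|y|$ everywhere, for some $c>0$.

For $V_0$ we have $dx_2=dy$ and $\partial_xx_1=\frac12\re(\kappa^2+\kappa^{-2})$. This derivative is at least $c|y|/2$ off the real axis. It is at least $1$ on the gaps, which have infinite total length in both directions. So $f:\hat U\to\C$ is bijective, and $V_0$ is entire. The spinor $\chi=\psi_1-cz\psi_2$ is not in $V_0$, and $\im(\chi/\psi_2)=\re\kappa^2-cy\ge0$. By Proposition \ref{pro:half}, $N(\Omega,\eps)=2^{\aleph_0}$.
\end{example}

\begin{example}[Signs that are not realized]
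Let
\[
E=[1,\infty)\setminus\bigcup_{k\ge2}(k,\,k+e^{-k}),\qquad\eps\equiv+1 .
\]
Suppose that $V\subset\Sp_\eps$ is entire. For $\psi\in V$ put $\psi^\sharp(z)=\overline{\psi(\bar z)}$, which is again a spinor. The functions $P=(\psi+\psi^\sharp)/(2\psi_1)$ and $Q=(\psi-\psi^\sharp)/(2\psi_2)$ are real on both banks and invariant under $\sharp$. They are $O(|z-\xi|^{-1/2})$ at the endpoints. Hence they are entire functions, and $\psi=P\psi_1+Q\psi_2$.

We show that $P$ and $Q$ are polynomials. Apply \eqref{eq:koebe} to the graph of $V$ in the two half-planes, and use that $\arg\kappa$ is bounded. This shows that $|\psi|$ and $|\kappa|^{\pm1}$ are bounded by a constant times a power of $(1+|z|^2)/|y|$. So $|P|+|Q|\le C(1+|z|)^{2m}|y|^{-m}$ for some integer $m$. On the circle $|z|=R$ we have $|z^2-R^2|=2R|y|$. The maximum principle for $(z^2-R^2)^mP$ and $(z^2-R^2)^mQ$ then shows that $P$ and $Q$ have polynomial growth.

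On the $k$-th gap, the definition of $\kappa$ gives
\[
\kappa(x)^4\asymp k\,\frac{k+e^{-k}-x}{x-k}.
\]
The integral of $|\psi|^2$ over this gap is therefore $O(k^{m'}e^{-k})$ for some $m'$. These integrals are summable for every $\psi\in V$, so the singular points of the graph form a Cauchy sequence in $\R^3$. This contradicts the discreteness of the singular set. Hence $N(\Omega,\eps)=0$, and the generic signs in Theorem \ref{th:generic} cannot be replaced by arbitrary ones.
\end{example}

\end{document}
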